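# Behaviour at the origin and for large times of the normal fluid–condensate system in a Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the system of Cortés and Escobedo for a Bose gas interacting with a condensate. For every weak radial solution that conserves the energy, the normal component becomes a function at once and behaves like $a(t)x^{-1/2}$ at the origin, in an averaged sense, with $a(t)>0$. The condensate density is absolutely continuous and satisfies the equation proposed by Spohn. We also prove exponential relaxation in the natural time of the system, and find the optimal condition on the mass and the energy that forces the condensate to disappear.

## 1. Introduction

This article concerns the system

$$\partial_tf(t,x)=\frac{n(t)}{\sqrt x}J_3(f(t))(x),\qquad n'(t)=-n(t)\int_0^\infty J_3(f(t))(x)\,dx,\tag{1.1}$$

where $t>0$, $x>0$ and

$$J_3(f)(x)=\int_0^xf(y)f(x-y)\,dy+2\int_0^\infty f(y)f(x+y)\,dy+2\int_x^\infty f-\Big(x+4\int_0^xf\Big)f(x).$$

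It is a simplified model of a homogeneous, isotropic gas of bosons near the critical temperature. The occupation number at energy $x$ is $f$, and the density of the condensate is $n$. Only collisions that involve the condensate are retained.

### 1.1. Weak solutions

The integrals in $J_3$ diverge separately at the equilibria, so (1.1) is understood in weak form. For a nonnegative measure $G$ on $[0,\infty)$ write

$$G=n\delta_0+g,\qquad n=G(\{0\}),\qquad \nu=x^{-1/2}g,\qquad M_p(G)=\int x^p\,dG,$$

and set

$$\mathscr Q_3(\varphi,g)=\iint\Lambda(\varphi)\,d\nu\,d\nu-\int\mathcal L_0(\varphi)\,d\nu,$$

$$\Lambda(\varphi)=\varphi(x+y)+\varphi(|x-y|)-2\varphi(\max\{x,y\}),\qquad \mathcal L_0(\varphi)=x(\varphi(0)+\varphi(x))-2\int_0^x\varphi .$$

**Definition 1.1.** A *conservative solution* is a family $(G(t))_{t\ge0}$ of finite nonnegative measures with $n(0)>0$ and $M_1(G(t))\equiv E\in(0,\infty)$ such that, for all $\varphi\in C^1_b([0,\infty))$, the function $\int\varphi\,dG(t)$ is locally Lipschitz and

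$$\frac d{dt}\int\varphi\,dG(t)=n(t)\,\mathscr Q_3(\varphi,g(t))\quad\text{for a.e. }t.\tag{1.2}$$

The mass $N=M_0(G(t))$ is then constant. These are the weak radial solutions of [6] that conserve the energy.

Put $f_\beta=(e^{\beta x}-1)^{-1}$. Let $\beta_E$ be the value for which $g_E=\sqrt x f_{\beta_E}$ has energy $E$, and let $N_c=M_0(g_E)$. Then $N\le N_c$ if and only if

$$E\ge c_*N^{5/3},\qquad c_*=\frac{\Gamma(5/2)\zeta(5/2)}{(\Gamma(3/2)\zeta(3/2))^{5/3}}\approx0.440.$$

This says that the temperature is at least the critical one.

### 1.2. Previous results

Cortés and Escobedo [6, Theorem 1.3] constructed a conservative solution for every initial measure as above, and bounded its polynomial moments. They proved an integral upper bound on $g$ near the origin. They also showed that $n'+nM_{1/2}(g)$ is a nonzero positive measure $\mu$ [6, Theorems 1.4, 1.7, 1.8]. This measure was not identified, and the continuity of $n$ was left open [6, Remark 4.4]. Finally, they obtained $n(t)\to0$ when $E>(\log16)^{2/3}N^{5/3}\approx4.48\,c_*N^{5/3}$ [6, Theorem 1.11]. Part of their method comes from Kierkels and Velázquez [11], who studied the equation without its linear terms.

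Spohn [14, Proposition 2] computed the flux towards the origin for a continuous $f$ with $xf(x)\to a$. Assuming this behaviour, he proposed equation (1.4) below, up to the unit of time. Escobedo [9, 10] constructed classical solutions for short times. In [10], the behaviour $a(t)/x$ and the corresponding law for $n$ are obtained for the equation without linear terms and truncated Rayleigh–Jeans data. The linearization around equilibrium is studied in [8].

For the Nordheim equation, convergence to equilibrium with an algebraic rate is proved in [5]. For the very low temperature model, whose kernel is different, exponential moments and pointwise lower bounds are obtained in [3, 13].

### 1.3. Main results

Throughout, $G$ is an arbitrary conservative solution and

$$\tau(t)=\int_0^tn(s)\,ds,\qquad\tau_*=\int_0^\infty n(s)\,ds .$$

**Theorem 1.2 (Regularity).**

(i) *There are $s_0\in(0,1]$ and $C$, depending only on $N,E$, such that*

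$$\int\big(\cosh(\kappa\sqrt x)-1\big)\,dG(t)\le C\kappa^2,\qquad\kappa=\tfrac1{12}\min\{\tau(t),s_0\}.$$

(ii) *For every $t>0$ the measure $g(t)$ is absolutely continuous.*

(iii) *For every $\tau_0>0$ there are $a_0,r_0>0$, depending only on $N,E,\tau_0$, such that $g(t,x)\ge a_0x^{-1/2}$ for a.e. $x\in(0,r_0)$ whenever $\tau(t)\ge\tau_0$.*

**Theorem 1.3 (The equation for the condensate).** *There is a lower semicontinuous function $a:(0,\infty)\to(0,\infty]$ such that, for all $T>0$, $a\in L^2(0,T)$ and*

$$\lim_{r\to0}\int_0^T\Big(\frac1{\sqrt r}\int_0^r\Big|g(t,x)-\frac{a(t)}{\sqrt x}\Big|\,dx\Big)^2dt=0.\tag{1.3}$$

*The function $n$ is absolutely continuous on $[0,T]$, and*

$$n'(t)=n(t)\Big(\frac{\pi^2}6a(t)^2-M_{1/2}(g(t))\Big)\quad\text{for a.e. }t>0.\tag{1.4}$$

The measure $\mu$ of [6] is therefore $\frac{\pi^2}6\,n\,a^2\,dt$.

**Theorem 1.4 (Relaxation).** *There are $C,\lambda>0$, depending only on $N,E$, such that*

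$$\int_0^\infty(1+x)\,|g(t,x)-g_E(x)|\,dx\le Ce^{-\lambda\tau(t)}\qquad\forall t>0.$$

**Theorem 1.5 (The optimal threshold).**

(i) *If $E\ge c_*N^{5/3}$, then $n(t)\to0$ as $t\to\infty$. If the inequality is strict, then $\tau_*\le C(N,E)$, and $G(t)$ converges narrowly to a measure that is not a Bose–Einstein distribution.*

(ii) *If $E<c_*N^{5/3}$, one of the following holds:*

* (a) *$\tau_*<\infty$ and $n(t)\to0$;*
* (b) *$n(t)\to N-N_c>0$ and $g(t)\to g_E$ in $L^1((1+x)dx)$, exponentially in $t$.*

*Both cases occur for every such pair $(N,E)$. There is an absolute constant $C_*$ such that (b) holds whenever $n(0)>C_*E^{3/5}$.*

**Remark 1.6.** No regularity or smallness of the data is assumed. We prove neither uniqueness nor a pointwise upper bound on $\sqrt x\,g$.

### 1.4. Ideas of the proofs

The first tool is a comparison principle with convex barriers, valid for measure solutions. It combines renormalization by mollification, as in [7], with Kato's inequality and a ground state transformation. It shows that a pointwise lower bound on the gain term near the origin raises the coefficient $a$.

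The second tool is a mass balance for the running infimum of $g$ over intervals of length $r$. It shows that any flux in excess of the one predicted by (1.4) produces such a lower bound on the gain term. Together the two tools give (1.4).

Theorem 1.4 follows from a linear inequality between the entropy and its production, in the spirit of the one of Aizenman and Bak [1] for coagulation and fragmentation.

Section 2 contains the moment estimates, Section 3 the comparison principle and Section 4 the lower bounds. The proofs of Theorems 1.2 and 1.3 are completed in Section 5. Theorems 1.4 and 1.5 are proved in Sections 6 and 7. Two elementary lemmas are left to the Appendix.

## 2. The flux and the moments

We write $\Delta_y\varphi(x)=\varphi(x+y)+\varphi(x-y)-2\varphi(x)$, which equals $\Lambda(\varphi)(x,y)$ for $y\le x$. Since

$$|\Lambda(\varphi)|\le2\operatorname{Lip}(\varphi)\sqrt{xy},\qquad|\mathcal L_0(\varphi)|\le4\|\varphi\|_\infty x,\qquad M_{1/2}\le\sqrt{NE},$$

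the integrated form of (1.2) extends to bounded Lipschitz $\varphi$. Both $\Lambda(\varphi)$ and $\mathcal L_0(\varphi)$ are nonnegative if $\varphi$ is convex.

For $\varphi_r=(1-x/r)_+$ we have $\mathcal L_0(\varphi_r)=(x-r)_+$, and $\Lambda(\varphi_r)=r^{-1}(y-|x-r|)_+$ when $y\le x$. Hence $\frac d{dt}\int\varphi_r\,dG\ge-\sqrt{NE}\int\varphi_r\,dG$. Integrating and letting $r\to0$,

$$n(t)\ge n(s)e^{-\sqrt{NE}\,(t-s)}\qquad(t\ge s).\tag{2.1}$$

So $t\mapsto\tau$ is a locally bi-Lipschitz map onto $[0,\tau_*)$. As in [6], we use $\tau$ as the time variable, until the end of Section 6. The equation becomes

$$\frac d{d\tau}\int\varphi\,dG=\mathscr Q_3(\varphi,g).\tag{2.2}$$

The letter $I$ denotes an interval $[\tau_1,\tau_2]\subset[0,\tau_*)$. Define

$$\Phi_r=\Phi_r[\nu]=\iint\Lambda(\varphi_r)\,d\nu\,d\nu,\qquad\mathcal N_r=g((0,r]),\qquad m(\tau)=n(\tau)+\int_0^\tau M_{1/2}.$$

Taking $\varphi=\varphi_r$ in (2.2) gives

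$$\int_I\Phi_r\le M_0(g(\tau_1))+\int_IM_{1/2},\qquad\lim_{r\to0}\int_I\Phi_r=m(\tau_2)-m(\tau_1)=:\mu_I.\tag{2.3}$$

In particular $m$ is nondecreasing. It is right continuous, because $n=\inf_r\int\varphi_r\,dG$ is upper semicontinuous.

We next use an argument of [11] and [6]. On $(2r/3,r]^2$ we have $\Lambda(\varphi_r)\ge1/3$, so $g((2r/3,r])\le\sqrt{3r\Phi_r}$. Summing over the radii $(2/3)^kr$,

$$\frac1r\int_I\mathcal N_r^2\le C\sup_{r'\le r}\int_I\Phi_{r'},\tag{2.4}$$

with $C$ absolute. The proof of (2.4) does not use the equation. By (2.3), its left side is bounded in $r$, with upper limit at most $C\mu_I$ as $r\to0$.

We shall also use the identity (cf. [14])

$$\Phi_r[dx/x]=\pi^2/6.\tag{2.5}$$

To check it, write $\varphi_r$ as an average of the functions $\mathbf 1_{[0,\delta)}$. Up to a null set, $\Lambda(\mathbf 1_{[0,\delta)})$ equals $1$ on $\{|x-y|<\delta<\max(x,y)\}$, equals $-1$ on $\{\max(x,y)<\delta<x+y\}$, and vanishes elsewhere. For $dx\,dy/(xy)$ these two sets have measures $\pi^2/3$ and $\pi^2/6$.

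**Proof of Theorem 1.2 (i).** We follow methods developed for the Boltzmann equation in [12, 2]. By conservation of energy, (2.2) holds for Lipschitz functions that are affine for large $x$. The choice $(x-r)_+$ gives

$$\int_I\int r(x-r)_+\,d\nu\,d\tau\le E+2N^2|I|.$$

Integrating against $r^{-5/4}dr$ on $(1,\infty)$, we find $M_{5/4}\in L^1(I)$.

Suppose $M_p(G(\tau_1))<\infty$ for some $p>1$. Let $\varphi$ equal $x^p$ on $[0,L]$ and its tangent line beyond $L$. For $y\le x$,

$$\Lambda(\varphi)/\sqrt{xy}\le\varphi'(2x)\le C_p(1+\varphi(x)).$$

Let $L\to\infty$. The lemmas of Gronwall and Fatou show that $M_p$ is locally bounded and $M_{p+1/2}$ is locally integrable on $[\tau_1,\tau_*)$. By induction, all moments are locally bounded on $(0,\tau_*)$, and (2.2) holds there for polynomials.

Now let $\tau_1>0$, $\kappa=(\tau-\tau_1)/12$ and $z=\kappa\sqrt x$. For $K\ge2$ put

$$\varphi=1+\frac{z^2}2+P,\qquad P=\sum_{k=2}^K\frac{z^{2k}}{(2k)!}.$$

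We have $\mathcal L_0(\varphi)\ge xP/3$ and $\frac{z^{2k-1}}{(2k-1)!}\le\frac{z^{2k-2}}{(2k-2)!}+\frac{z^{2k}}{(2k)!}$. Hence

$$\partial_\tau\varphi-\frac{\mathcal L_0(\varphi)}{\sqrt x}\le\frac{\sqrt x}{12}\Big(z+\frac{z^2}2-\frac{z^4}{12}\Big)\le\frac{\kappa x}6 .$$

Since $\binom kj\le\binom{2k}{2j}$, we also have

$$\Lambda(\varphi)/\sqrt{xy}\le\varphi'(x+y)\le\kappa^2\varphi(x+y)\le\kappa^2\varphi(x)\varphi(y).$$

Thus $Y=\int\varphi\,dG$ satisfies $Y'\le\kappa E/6+\kappa^2Y^2$ and $Y(\tau_1)=N$. It follows that $Y\le N+C\kappa^2$ for $\tau-\tau_1\le s_0(N,E)$. Let $K\to\infty$ and $\tau_1\downarrow(\tau-s_0)_+$. ∎

For $x_0<L$ we have $E\le x_0N+L^{3/2}\nu((x_0,\infty))+M_2/L$. So for each $\tau_0>0$ there are $x_0\in(0,1]$ and $c>0$, depending only on $N,E,\tau_0$, with

$$\nu(\tau,(x_0,\infty))\ge c\qquad\forall\tau\in[\tau_0/2,\tau_*).\tag{2.6}$$

## 3. A comparison principle

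Let $f(\tau,x)$ be a jointly measurable density of the absolutely continuous part of $\nu(\tau)$. An inequality for $f$ "on $I\times U$" is meant for every $\tau\in I$ and a.e. $x\in U$.

Functions and measures are extended evenly to $\mathbb R$, and $*$ is the convolution on $\mathbb R$. We set

$$\chi_R=\min\{1,(x/R-1)_+\},\qquad \mathcal K_w(x,y)=w(x+y)+w(x-y)-2w(x)\mathbf 1_{y\le x},$$

$$B(b,w)=b*w-2b\int_0^xw-2w\int_0^xb=\int_0^\infty\mathcal K_w(x,y)b(y)\,dy-2b\int_0^xw.\tag{3.1}$$

If $w\ge0$ is convex on $[0,\infty)$, then

$$\mathcal K_w(x,y)\ge2w(y)\mathbf 1_{y>x}.\tag{3.2}$$

For $\delta>0$ let $\nu_\delta$ be the restriction of $\nu$ to $(\delta,\infty)$. Let $P_\delta$ be the density of the absolutely continuous part of $\nu_\delta*\nu_\delta$, and put

$$J^\delta(x)=P_\delta(x)+2\nu((x,\infty))-\big(x+4\nu((\delta,x])\big)f(x).$$

**Lemma 3.1.** *Let $b,\omega\ge0$ be bounded Lipschitz functions on $I\times(0,\infty)$, with $\omega$ compactly supported, and let $v=(b-f)_+$. For all small $\delta$,*

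$$\Big[\int\sqrt x\,\omega v\,dx\Big]_{\tau_1}^{\tau_2}\le\int_I\!\int\Big(\sqrt x\,v\,\partial_\tau\omega+\omega\mathbf 1_{v>0}\big(\sqrt x\,\partial_\tau b-J^\delta\big)\Big)dx\,d\tau+C\sqrt\delta.$$

*The constant depends only on $N$, $I$, $\omega$ and a bound for $\|b\|_{W^{1,\infty}}$.*

**Proof.** Let $\rho_\epsilon$ be a standard mollifier, $w=x^{-1/2}(g*\rho_\epsilon)$ and $\tilde w=\nu*\rho_\epsilon$. Near the support of $\omega$, (2.2) gives

$$\sqrt x\,\partial_\tau w=2\int_{(0,\delta]}\Delta_y\tilde w\,\nu(dy)+\big(\nu_\delta*\nu_\delta+2\nu((\cdot,\infty))-A\nu\big)*\rho_\epsilon,$$

where $A=x+2\nu((\delta,x])+2\nu((\delta,x))$. Let $\theta$ be a convex $C^1$ function that vanishes on $(-\infty,0]$, with $\theta'\le1$. Multiply the identity by $-\omega\theta'(b-w)$ and integrate.

The function $w-\tilde w=\int\rho_\epsilon(x-z)(\sqrt{z/x}-1)\,\nu(dz)$ is bounded in $W^{1,1}_{\rm loc}$, uniformly in $\epsilon$. By convexity of $\theta$,

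$$-\int\omega\theta'(b-w)\Delta_y\tilde w\le\int\omega\theta'(b-w)\Delta_y(b-w)+Cy\le\int\theta(b-w)\Delta_y\omega+Cy\le Cy.$$

So the first term contributes at most $C\int_{(0,\delta]}y\,d\nu\le C\sqrt\delta$.

As $\epsilon\to0$, the mollifications of a measure converge a.e. to the density of its absolutely continuous part. We apply Fatou's lemma to the gain terms. The other terms pass to the limit by dominated convergence, since $(A\nu)*\rho_\epsilon\le C_\delta w\le C_\delta b$ wherever $\theta'(b-w)\ne0$. Finally let $\theta'$ increase to $\mathbf 1_{(0,\infty)}$. ∎

**Proposition 3.2.** *Let $r>0$. Let $b\ge0$ be bounded and Lipschitz on $I\times[0,\infty)$, and convex and square integrable in $x$. Assume that $f\ge b$ on $\{\tau_1\}\times(0,r)$ and on $I\times(r,2r)$. Assume also that, for some $\varepsilon_0>0$ and a.e. point of $I\times(0,r)$ where $f<b$,*

$$\sqrt x\max\{\partial_\tau b,2\partial_\tau b\}+xb+\varepsilon_0\le B(b,b)+\Sigma,\tag{3.3}$$

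*where*

$$\Sigma=2\nu((r,\infty))+2\int_r^\infty\big(f(y)f(x+y)-b(y)b(x+y)\big)dy.$$

*Then $f\ge b$ on $I\times(0,r)$.*

**Proof.** Put $v=(b-f)_+\mathbf 1_{(0,r)}$, $q=b-v$ and $p=\nu-q\,dx$. The measure $p$ is nonnegative on $(0,2r)$. Apply Lemma 3.1 with a weight $\omega$ that equals $\chi_Rb$ on $(0,r)$ and vanishes beyond $2r$.

In $\nu_\delta*\nu_\delta$, consider the pairs whose smaller member is at most $r$. Expand $\nu=q\,dx+p$ in these pairs and discard the products of $p$ with itself. For a.e. $x\in(R,r)$ with $v(x)>0$ we obtain

$$J^\delta\ge B(q,q)+\Sigma-xb+2\int_{(\delta,r]}\mathcal K_q(x,y)\,p(dy)-C\big(\delta+p([x-\delta,x+\delta])\big).\tag{3.4}$$

The last term accounts for the truncation of $q$ at $\delta$. It tends to $0$ in $L^1(I\times(R,r))$ as $\delta\to0$.

Let $z=v/b\in[0,1]$, with $z=0$ where $b=0$. Then

$$\mathcal K_q(x,y)=(1-z(x))\mathcal K_b(x,y)+\sum_\pm b(x\pm y)\big(z(x)-z(x\pm y)\big).$$

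The first term is nonnegative by (3.2). The second is nonpositive where $v(x)=0$. Using the change of variable $x\mapsto-x-y$, we get

$$\begin{aligned}\int_0^\infty\chi_Rb\,\mathbf 1_{v>0}\,\mathcal K_q(x,y)\,dx&\ge\int_{\mathbb R}\chi_R(x)b(x)b(x+y)\big(z(x)-z(x+y)\big)dx\\&=\int_{\mathbb R}b(x)b(x+y)z(x)\big(\chi_R(x)-\chi_R(x+y)\big)dx\ge-C\min\{y,R\}.\end{aligned}$$

Since $\int_{(0,r]}\min\{y,R\}\,dp\le N\sqrt R$, this error disappears as $R\to0$.

Next, $B(q,q)\ge B(b,b)-4\|b\|_\infty\|v\|_{L^1(0,r)}$ and $(v+b)\partial_\tau b\le b\max\{\partial_\tau b,2\partial_\tau b\}$. Put $Y=\int_0^r\sqrt x\,bv\,dx$. Since $v\le b$, we have $\|v\|^2_{L^1(0,r)}\le2\sqrt r\,Y$. Use (3.3) and (3.4), and let first $\delta\to0$ and then $R\to0$. For all $\tau\in I$,

$$Y(\tau)\le C\int_{\tau_1}^\tau\big(C\sqrt Y-\varepsilon_0\big)_+\le C'\int_{\tau_1}^\tau Y.$$

Gronwall's lemma gives $Y\equiv0$. ∎

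## 4. Lower bounds near the origin

For $\alpha\ge0$ define

$$\sigma_r^\alpha(\tau)=\operatorname*{ess\,inf}_{0<x<r}\int_r^\infty\Big(f(y)f(x+y)-\frac{\alpha^2}{y(x+y)}\Big)dy.$$

If $f\ge\alpha/x$ on $(0,2r)$, then $\sigma^\alpha_{r'}\ge\sigma_r^\alpha$ for $r'<r$. Below, $C_0$ and $C_1$ are the absolute constants of Lemma 8.1.

**Lemma 4.1.** *Let $\alpha\ge0$, $\eta>0$ and $A=\alpha+\eta$. Suppose that $f\ge\alpha/x$ on $I\times(0,2r)$ and that $\sigma^\alpha_r\ge C_0A\eta/r+2A$ on $I$. Then $f\ge(\alpha+\eta/2)/x$ on $(0,r/2)$ at all times $\tau\in I$ such that*

$$\tau-\tau_1\ge28\sqrt r\,A^{-9/16}\eta^{-7/16}.$$

**Proof.** Let $\vartheta=\eta/A$, $X=x/r+\epsilon(\tau)$, and

$$b=r^{-1}\big(\alpha X^{-1}+\eta(X^{-1}+X^{-1/3}-2)_+\big).$$

The function $\epsilon$ starts from $\min\{1,3\vartheta\}$ and solves

$$\epsilon'=-\tfrac13r^{-1/2}A\vartheta^{9/16}\epsilon^{7/8}$$

until it reaches a small value $\epsilon_1>0$. After that it stays constant. It reaches $\epsilon_1$ within a time $24\cdot3^{1/8}\sqrt r\,\vartheta^{-7/16}/A$, which is less than the time in the statement.

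We have $b\le\alpha/x$ wherever $X\ge1$. At time $\tau_1$ this bound holds everywhere: if $3\vartheta<1$, then $2\eta\le3\alpha\vartheta$, so $(\alpha+2\eta)/X\le\alpha r/x$ for $x\le r$.

Where $X<1$, Lemma 8.1 (i) gives

$$0\le2\sqrt x\,\partial_\tau b\le3Ar^{-1/2}|\epsilon'|X^{-3/2}\le B(b,b)+C_0A\eta/r.$$

Moreover $xb\le2A$ and $\Sigma\ge2\sigma_r^\alpha$. So Proposition 3.2 applies. Letting $\epsilon_1\to0$, we get $f\ge\alpha/x+\eta(1/x-1/r)$ on $(0,r)$ at the stated times. ∎

**Lemma 4.2.** *For each $\delta\in(0,1]$ there is $c_\delta>0$ with the following property. Suppose that $|I|=\ell$, $\ell\sqrt r\le1$, and $\nu((r,\infty))+\sigma_r^0\ge\delta\ell^{-2}$ on $I$. Then*

$$f\ge\frac{c_\delta\sqrt r}{\ell\,x}\quad\text{on }[\tau_2-\ell/4,\tau_2]\times(0,c_\delta r).$$

**Proof.** Let $c=\delta/11$ and

$$b=c\,\ell^{-2}(\tau-\tau_1)\big((x+\epsilon)^{-1/2}-r^{-1/2}\big)_+.$$

Then $2\sqrt x\,\partial_\tau b+xb\le3c\ell^{-2}$ and $B(b,b)\ge-8c^2\ell^{-2}$, while $\Sigma\ge2\delta\ell^{-2}$. Apply Proposition 3.2 and let $\epsilon\to0$. On the second half of $I$ we get $f\ge c/(4\ell\sqrt x)$ for $x<r/4$. Therefore

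$$\sigma^0_{\theta r}\ge\Big(\frac c{4\ell}\Big)^2\log\frac1{8\theta}\qquad(0<\theta<1/8).$$

Choose $\theta=\theta(\delta)$ so that the right side exceeds $(112^2C_0+224)\ell^{-2}$. Then apply Lemma 4.1 on the second half of $I$, with radius $\theta r$, $\alpha=0$ and $\eta=112\sqrt{\theta r}/\ell$. ∎

**Proof of Theorem 1.2 (iii).** By (2.6), Lemma 4.2 applies on $[\tau-\ell,\tau]$ with $r=x_0$ and $\ell=\min\{1,\tau_0/2\}$. ∎

For $0<\tau<\tau_*$ we now define

$$a(\tau)=\sup\big\{\alpha:\ f\ge\alpha/x\text{ on }(\tau-\rho,\tau+\rho)\times(0,\rho)\text{ for some }\rho>0\big\}.$$

This function is positive and lower semicontinuous. If $I\subset(0,\tau_*)$ and $\alpha<\min_Ia$, then by compactness $f\ge\alpha/x$ on $I\times(0,r_1)$ for some $r_1>0$. By (2.3), (2.5) and Fatou's lemma,

$$\frac{\pi^2}6\int_Ia^2\le\mu_I.\tag{4.1}$$

**Proposition 4.3.** *Let $I\subset(0,\tau_*)$, $0<\alpha<\min_Ia$ and $0<\gamma\le1$. Then*

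$$\limsup_{r\to0}\int_Ir\sigma_r^\alpha\,d\tau\le C\gamma\alpha^2|I|+C_\gamma\int_I(a^2-\alpha^2)\,d\tau,$$

*where $C$ is absolute and $C_\gamma$ depends only on $\gamma$.*

**Proof.** Extend $I$ slightly to the right, to an interval $I'$ with $\min_{I'}a>\alpha$. Put $Z=r\sigma_r^\alpha$. Near the origin $f\ge\alpha_1/x$ for some $\alpha_1>\alpha$, uniformly on $I'$. So there is $z_0>0$ such that $Z\ge z_0$ on $I'$ for all small $r$. Bounding the infimum by the average, we also have $Z\le N^2/r$.

*Step 1: a barrier driven by $Z$.* Let $\eta$ solve

$$\sqrt r\,\eta'=\tfrac12Z-C_1\eta(\alpha+\eta),\qquad\eta(\tau_1)=0.\tag{4.2}$$

Then $0\le\eta\le N/\sqrt r$. Take $b=\alpha/(x+\epsilon r)+\eta\varphi_r/r$ with $\epsilon$ small. By Lemma 8.1 (ii), on $(0,r)$,

$$r\sqrt x\max\{\partial_\tau b,2\partial_\tau b\}\le\sqrt{x/r}\,\varphi_r\,\big(Z-C_1\eta(\alpha+\eta)\big)\le Z+rB(b,b).$$

Also $r\Sigma\ge2Z$, and $rxb\le r(\alpha+\eta)\le z_0/2$ for small $r$. Proposition 3.2 and the limit $\epsilon\to0$ give

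$$f\ge\alpha/x+\eta\varphi_r/r\quad\text{on }I'\times(0,r).\tag{4.3}$$

In particular $\sqrt r\,\eta(\tau_2)\le C\mathcal N_r(\tau_2)\to0$ as $r\to0$. By (4.2),

$$\int_IZ\le2C_1\int_I\eta(\alpha+\eta)+o(1).\tag{4.4}$$

*Step 2: large values of $\eta$ raise $a$.* Let $\lambda\ge\gamma\alpha$ and $\ell=\sqrt r/(\alpha+\lambda)$. Suppose $\tau\in I$ and $\eta(\tau)\ge\lambda$. For $r$ small, independently of $\lambda$ and $\tau$, we have $[\tau,\tau+\ell]\subset I'$ and $\ell\sqrt r\le1$. On this interval $\eta\ge e^{-C_1}\lambda$ by (4.2). Using (4.3) for $y\in(r/4,r/2)$, we find there

$$\sigma^0_{r/4}\ge\sigma^\alpha_{r/4}\ge\sigma_r^\alpha+\frac{\eta^2}{64r}\ge\frac{c\lambda^2}r,$$

with $c$ absolute. We claim that, for some $c_\gamma\in(0,1]$ depending only on $\gamma$,

$$a(\tau+7\ell/8)\ge\alpha+c_\gamma\lambda.\tag{4.5}$$

If $\lambda\ge\alpha$, Lemma 4.2 with radius $r/4$ gives $a(\tau+7\ell/8)\ge c'\lambda$, with an absolute $c'\le1$. This proves (4.5) when $\lambda\ge2\alpha/c'$.

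If $\gamma\alpha\le\lambda\le2\alpha/c'$, use Lemma 4.1 with radius $\theta r\le r/4$ and with $c''\gamma^2\theta\alpha$ in place of $\eta$. Its hypothesis holds if $c''$ is a small absolute constant and $r$ is small. The waiting time is at most $C_\gamma\theta^{1/16}\sqrt r/\alpha$, which is less than $\ell/2$ for a suitable $\theta=\theta(\gamma)$. This proves (4.5) in the remaining case.

*Step 3.* Since $\ell$ does not depend on $\tau$, (4.5) implies

$$|\{\tau\in I:\eta\ge\lambda\}|\le|\{\tau\in I':a-\alpha\ge c_\gamma\lambda\}|\qquad(\lambda\ge\gamma\alpha).$$

Integrating against $(\alpha+2\lambda)\,d\lambda$,

$$\int_I\eta(\alpha+\eta)\le2\gamma\alpha^2|I|+c_\gamma^{-2}\int_{I'}(a^2-\alpha^2).$$

Insert this in (4.4) and let $r\to0$. Then let $I'$ decrease to $I$, using (4.1). ∎

## 5. Proofs of Theorems 1.2 (ii) and 1.3

### 5.1. The running infimum

Define

$$g_r(\tau,x)=\operatorname*{ess\,inf}_{x<\xi<x+r}\sqrt\xi\,f(\tau,\xi).$$

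For $8r\le R\le1$ write $\chi=\chi_R$ and

$$\Pi(x,y)=-2\,\mathbf 1_{y<x}\,\Delta_y\chi(x)+4\chi(x)\mathbf 1_{x\le y\le x+2r},\qquad\Pi[h,\nu]=\iint\Pi(x,y)h(x)\,dx\,\nu(dy).$$

Notice that

$$|\Pi(x,y)|\le C\min\{1,y/R\}\,\mathbf 1_{\{x>R/2,\ |x-y|\le2R\}}.\tag{5.1}$$

**Lemma 5.1.** *Let $\mathcal E=\sqrt r\int_{[R/2,\infty)}x^{-1}\mathcal N_x\,\nu(dx)$. With an absolute constant $C$,*

$$\Big[\int\chi g_r\Big]_{\tau_1}^{\tau_2}\ge\int_I\Big(\int\chi\big(2\nu((x+2r,\infty))-\sqrt{x+2r}\,g_r\big)dx-\Pi[g_r/\sqrt x,\nu]-C\mathcal E\Big)d\tau.\tag{5.2}$$

**Proof.** For $2\epsilon\le r$ let $\rho(z)=\epsilon^{-1}(1-|z-\epsilon|/\epsilon)_+$, and put

$$w(\xi)=\int\rho(x'-\xi)\,g(dx'),\qquad u(x)=\min_{[x,x+r]}w .$$

On any interval $[c-r,c]$, the function $u$ is the minimum of a nondecreasing and a nonincreasing function. Hence

$$\int_{c-r}^c|u'|\le2\max_{[c-r,c]}u\le\frac2r\int_{c-r}^{c+r}w.\tag{5.3}$$

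Fix $x\ge R$, and let $\xi$ be the least minimizer of $w$ in $[x,x+r]$. For the test function $\rho(\cdot-\xi)$ the right side of (2.2) is continuous in $\tau$, so $w$ is $C^1$ in $\tau$. Thus $u$ is Lipschitz in $\tau$, and $\partial_\tau u(x)=\partial_\tau w(\xi)$ whenever the left side exists. This gives

$$\partial_\tau u(x)\ge2\int T_y(x)\,\nu(dy)+2\nu((x+2r,\infty))-\sqrt{x+2r}\,u(x),$$

where

$$T_y(x)=\int\big(\mathbf 1_{x'>y}+\tfrac12\mathbf 1_{x'=y}\big)\,\Delta_y\rho(x'-\xi)\,\frac{g(dx')}{\sqrt{x'}}.$$

We shall use $w(\xi)=u(x)$ and $w(\xi\pm y)\ge u(x\pm y)$.

*Case $y\le r$.* On the support of the integrand we have $x'>y$ and $x'^{-1/2}=k+e(x')$, where $k=(\xi+y+2\epsilon)^{-1/2}$ and $0\le e\le C(y+\epsilon)x^{-3/2}$. The function $\rho$ satisfies $\Delta_y\rho\ge-2\min\{1,y/\epsilon\}\rho$. Therefore

$$T_y\ge k\Delta_yu-Cyx^{-3/2}u\ge x^{-1/2}\Delta_yu-Cx^{-3/2}\big(r|\Delta_yu|+yu\big).$$

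Integrate against $\chi$. In the first term move $\Delta_y$ onto $\chi x^{-1/2}$, and in the second use (5.3). We obtain

$$\int\chi T_y\,dx\ge-Cy\int_{[R/2,\infty)}\frac{\nu(dx)}x .$$

The quantity $|\int_y^\infty x^{-1/2}u\,\Delta_y\chi\,dx|$ is also at most $Cy\int_{[R/2,\infty)}x^{-1}d\nu$.

*Case $y>r$.* We estimate the three terms of $\Delta_y\rho$ separately:

$$T_y\ge\frac{w(\xi+y)}{\sqrt{x+y+2r}}+\frac{u(x-y)\mathbf 1_{y<x/2}}{\sqrt{x-y+2r}}-\frac{2u(x)}{\sqrt x}\mathbf 1_{y\le x+2r}.$$

Replace $w(\xi+y)$ by $u(x+y)$, integrate against $\chi$, and use $(x+2r)^{-1/2}\ge x^{-1/2}(1-r/x)$.

In both cases we arrive at

$$\int\chi T_y\,dx\ge-\frac12\int\Pi(x,y)\frac{u(x)}{\sqrt x}\,dx-C\min\{y,r\}\int_{x\ge\max\{y,R/2\}}\frac{\nu(dx)}x .$$

Since $\min\{y,r\}\le\sqrt{ry}$, this proves (5.2) with $u$ in place of $g_r$. Keeping what was discarded in the second case, we may add $\int_I\mathcal G$ to its right side, where

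$$\mathcal G=2\int\chi(x)\int_{y>r}\frac{w(\xi+y)-u(x+y)}{\sqrt{x+y+2r}}\,\nu(dy)\,dx\ge0.\tag{5.4}$$

Now let $\epsilon\to0$. Since $w\to\sqrt xf$ a.e., we have $\limsup u\le g_r$. On the other hand, $u(x)\ge\min\{g_r(x),g_r(x+2\epsilon)\}$. The function $g_r$ is locally the minimum of two monotone functions, so it is continuous a.e. Thus $u\to g_r$ a.e. Since $u(x)\le r^{-1}g([x,x+2r])$, dominated convergence gives (5.2). ∎

As $g_r\le\sqrt xf$ a.e., the next lemma contains Theorem 1.2 (ii).

**Lemma 5.2.** *For every $\tau\in(0,\tau_*)$, the integral $\int g_r(\tau,x)\,dx$ increases to $M_0(g(\tau))$ as $r\downarrow0$.*

**Proof.** Fix $I\subset(0,\tau_*)$, $R\le1$ and $L>3R$. By (5.1), the integrand on the right of (5.2), written for $u$ or for $g_r$, is bounded below by a constant $-C_R$ independent of $r$ and $\epsilon$. Hence $\int_I\mathcal G$ is bounded independently of $r$ and $\epsilon$.

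By Theorem 1.2 (iii), $\nu\ge a_0\,dy/y$ on $(0,r_0)$, and we may assume $2r<r_0\le R$. Since $x\le\xi\le x+r$,

$$\int_r^{r_0}\big(w(\xi+y)-u(x+y)\big)\frac{dy}y\ge\int_{2r}^{r_0}(w-u)(x+y)\frac{dy}y-\int_r^{2r}w(x+y)\frac{dy}y .$$

Integrating over $x\in(2R,L)$ in (5.4), we get $\mathcal G\ge c\log(r_0/2r)\int_{3R}^L(w-u)-C$. Letting $\epsilon\to0$,

$$\int_I\Big(g((3R,L))-\int_{3R}^Lg_r\,dx\Big)d\tau\le\frac C{\log(r_0/2r)}.$$

This proves the lemma for a.e. $\tau$. Given any $\tau_2$, choose such a time $\tau_1<\tau_2$. By (5.2),

$$\lim_{r\to0}\int\chi g_r(\tau_2)\,dx\ge\int\chi\,dg(\tau_1)-C_R(\tau_2-\tau_1).$$

Let $\tau_1\uparrow\tau_2$, and then $R\to0$. ∎

### 5.2. An upper bound for the flux

From now on $\nu=f\,dx$ for $\tau>0$.

**Proposition 5.3.** *Let $I\subset(0,\tau_*)$, $0<\alpha<\min_Ia$ and $K\ge8$. With an absolute constant $C$,*

$$\mu_I\le\frac{\pi^2}6\alpha^2|I|+\frac C{\sqrt K}\,\mu_I+CK^{3/2}\limsup_{r\to0}\int_Ir\sigma_r^\alpha\,d\tau .$$

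**Proof.** Take $R=Kr$ and $h=g_r/\sqrt x$, and let $r\to0$ in (5.2). By Lemma 5.2, the left side tends to $n(\tau_1)-n(\tau_2)$, and the first inner integral on the right tends to $M_{1/2}$. Thus

$$\mu_I\le\liminf_{r\to0}\int_I\big(\Pi[h,f]+C\mathcal E\big)d\tau.\tag{5.5}$$

A dyadic decomposition gives

$$\mathcal E\le\frac C{\sqrt K}\sum_{j\ge0}2^{-j/2}\,\frac{\mathcal N^2_{2^jR}}{2^jR}.$$

By (2.3) and (2.4), $\limsup\int_I\mathcal E\le CK^{-1/2}\mu_I$.

Choose $r_1$ such that $\underline f=\alpha(1/x-1/r_1)_+$ satisfies $\underline f\le f$ on $I\times(0,\infty)$. Put

$$v=f-\underline f,\qquad v_r(x)=\operatorname*{ess\,inf}_{(x,x+r)}v,\qquad V=r\int_r^\infty\Big(v_r^2+\frac{\alpha v}y\Big)dy .$$

For $0<x<r$ and a.e. $y>r$,

$$f(y)f(x+y)\ge\underline f(y)\underline f(x+y)+v_r(y)^2+v(y)\Big(\frac\alpha{2y}-\frac\alpha{r_1}\Big).$$

We have $r\int_r^\infty v\le N\sqrt r$. Replacing $\underline f$ by $\alpha/x$ changes $r\int_r^\infty\underline f(y)\underline f(x+y)\,dy$ by $O(r|\log r|)$. Hence, uniformly on $I$,

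$$V\le2r\sigma^\alpha_r+o(1).\tag{5.6}$$

We now estimate the three terms of

$$\Pi[h,f]=\Pi[\underline f,\underline f]+\Pi[\underline f,v]+\Pi[h-\underline f,f].$$

Since $1-\chi=2\varphi_{2R}-\varphi_R$, scaling and (2.5) give

$$\limsup_{r\to0}\Pi[\underline f,\underline f]\le\alpha^2\Big(\frac{\pi^2}6+\frac8K\Big).$$

For the second term we use (5.1) and split the integral at $y=r$:

$$|\Pi[\underline f,v]|\le C\alpha\int\min\Big\{\frac yR,\frac Ry\Big\}v\,dy\le\frac CK\Big(\alpha^2+\frac{\mathcal N_r^2}r\Big)+CKV.$$

For the third, let $F(x)=\int_{|x-y|\le2R}\min\{1,y/R\}f(y)\,dy$. Two points $y,y'$ with $|y-y'|\le4R$ are either both at most $12R$ or both at least $8R$. In the latter case $\Lambda(\varphi_{8R})(y,y')\ge1/2$. Consequently

$$R^{-1}\int F^2\,dx\le C\big(\Phi_{8R}+R^{-1}\mathcal N_{12R}^2\big).$$

For $x>R/2$ we have $\underline f(x+r)\le h(x)\le\sqrt{1+r/x}\,(\underline f+v_r)(x)$. So $|h-\underline f|\le2v_r+C\alpha rx^{-2}$ there. By (5.1) and Young's inequality,

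$$\begin{aligned}|\Pi[h-\underline f,f]|&\le\frac1{R\sqrt K}\int F^2+CR\sqrt K\int_{R/2}^\infty|h-\underline f|^2\\&\le\frac C{\sqrt K}\Big(\Phi_{8R}+\frac{\mathcal N^2_{12R}}R+\alpha^2\Big)+CK^{3/2}V.\end{aligned}$$

Insert these bounds in (5.5). The result follows from (2.3), (2.4), (5.6) and the inequality $\alpha^2|I|\le\mu_I$, which is a consequence of (4.1). ∎

**Proof of Theorem 1.3.** Combine Propositions 5.3 and 4.3 with $\gamma=K^{-2}$, and let $\alpha$ increase to $\alpha_I=\min_Ia$. For all $I\subset(0,\tau_*)$,

$$\Big(1-\frac C{\sqrt K}\Big)\mu_I\le\frac{\pi^2}6\alpha_I^2|I|+C_K\int_I(a^2-\alpha_I^2).\tag{5.7}$$

One large value of $K$ gives $\mu_I\le C\int_Ia^2$. In view of (4.1) and the right continuity of $m$ at $0$, the function $m$ is locally absolutely continuous on $[0,\tau_*)$.

Let $\tau$ be a Lebesgue point of $a^2$ at which $m$ is differentiable, and let $I$ shrink to $\tau$. By lower semicontinuity, $\alpha_I\to a(\tau)$. So the last term of (5.7) is $o(|I|)$. Letting $K\to\infty$ afterwards, we get $m'(\tau)\le\frac{\pi^2}6a(\tau)^2$. The reverse inequality follows from (4.1). In the variable $t$, this is (1.4).

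It remains to prove (1.3). Let $I=[0,\tau(T)]$ and $q=\min\{f,a/x\}$. Whenever $0<\tau$ and $a(\tau)<\infty$, the essential limit of $xq$ at $x=0$ is $a(\tau)$. By dominated convergence,

$$\int_I\Phi_r[q]\to\frac{\pi^2}6\int_Ia^2=\mu_I,\qquad\frac1{\sqrt r}\int_0^r\sqrt x\,\Big(\frac ax-q\Big)dx\to0\ \text{ in }L^2(I).$$

Since $\Phi_r[f]\ge\Phi_r[q]+\Phi_r[f-q]$, it follows from (2.3) that $\int_I\Phi_r[f-q]\to0$. Now (2.4), applied to $f-q$, shows that $r^{-1/2}\int_0^r\sqrt x\,(f-q)\,dx\to0$ in $L^2(I)$. Since $t\mapsto\tau$ is bi-Lipschitz on $[0,T]$, (1.3) follows. ∎

## 6. The entropy, proof of Theorem 1.4

Let

$$s(f)=(1+f)\log(1+f)-f\log f,\qquad S(f)=\int\sqrt x\,s(f)\,dx,\qquad\psi=s'(f),\qquad u=e^{-\psi}=\frac f{1+f}.$$

Since $0\le s(f)\le2\sqrt f$, the entropy is finite for $\tau>0$.

The indices $1,2,3$ denote evaluation at $y$, $x$, $x+y$. Put $j(p,q)=(p-q)\log(p/q)\in[0,\infty]$, with $j(0,0)=0$, and

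$$D(f)=\iint(1+f_1)(1+f_2)(1+f_3)\,j(u_1u_2,u_3)\,dx\,dy .$$

**Lemma 6.1.** *If $I\subset(0,\tau_*)$, then $S(f(\tau_2))-S(f(\tau_1))\ge\int_ID(f)\,d\tau$.*

**Proof.** Let $\psi_K(z)=\min\{s'(z),K\}\mathbf 1_{z<K}$ and $s_K(z)=\int_0^z\psi_K$. Let $\chi=\chi_{1/K}-\chi_K$ and $\phi=\chi\psi_K(f)$. Apply Lemma 3.1 with $\omega=\chi$ and constants $b\in(0,K]$, and integrate against the finite measure $-d\psi_K(b)$. This gives

$$\Big[\int\sqrt x\,\chi s_K(f)\,dx\Big]_{\tau_1}^{\tau_2}\ge\int_I\!\int\phi J^\delta\,dx\,d\tau-C_K\sqrt\delta .$$

On the support of $\chi$ we have $J^\delta=J_3(f\mathbf 1_{x>\delta})$. By Fubini's theorem,

$$\int\phi J^\delta\,dx=2\iint_{\delta<y<x}\mathcal R\,(\phi_3-\phi_2-\phi_1)\,dx\,dy+o(1),\qquad\mathcal R=f_1(f_2-f_3)-f_3(1+f_2).$$

The remainder is bounded by $C_K\iint f_3(1+f_2)$ over $\{y<\delta,\ 1/(2K)<x<2K\}$. It tends to $0$ as $\delta\to0$, boundedly in $\tau$.

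Let $e=\min\{1,\sqrt f\}$, so that $f\psi_K(f)\le e$. Since $\psi_K$ is nonincreasing,

$$(f_2-f_3)(\phi_3-\phi_2)\ge-|\chi(x+y)-\chi(x)|\,(e_2+e_3).$$

Therefore

$$\mathcal R\,(\phi_3-\phi_2-\phi_1)\ge-f_1\,|\chi(x+y)-\chi(x)|\,(e_2+e_3)-2f_2-e_3 .$$

By Theorem 1.2 (i), the function $2f_2+e_3$ is integrable on $I\times\{y<x\}$. The integral in $(x,y)$ of the remaining term is bounded in absolute value by

$$C\int f(y)\Big(\min\Big\{y,\frac1K\Big\}+\frac yK\|e\|_{L^1}\Big)dy\le\frac C{\sqrt K}.$$

So Fatou's lemma applies, first as $\delta\to0$ and then as $K\to\infty$. The pointwise limit of $\mathcal R\,(\phi_3-\phi_2-\phi_1)$ is the integrand of $D$. ∎

Let $H=S(f_{\beta_E})-S(f)$ and $\Theta(w)=w\log w-w+1$. For $\beta>0$ put

$$u_\beta=e^{-\beta x},\qquad k=u_\beta\Theta(u/u_\beta),\qquad h_\beta=s(f_\beta)+\beta x(f-f_\beta)-s(f).$$

The functions $f$ and $f_{\beta_E}$ have the same energy, and $s$ is concave. Hence

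$$0\le H\le\int\sqrt x\,h_\beta\,dx\quad\text{for every }\beta>0,\tag{6.1}$$

with equality on the right for $\beta=\beta_E$. A computation gives

$$h_\beta=(1+f)\Big(k+(1-u_\beta)\,\Theta\Big(\frac{1-u}{1-u_\beta}\Big)\Big).$$

By (8.1) below, it follows that

$$(u-u_\beta)^2\le2k\max\{u,u_\beta\},\qquad(1+f)k\le h_\beta\le3(1+f)(1+f_\beta)k.\tag{6.2}$$

**Proposition 6.2.** *For $\tau\ge1$ we have $H\le C(N,E)\,D(f)$.*

**Proof.** All constants depend only on $N,E$. By Theorem 1.2, $\int e^{\kappa\sqrt x}g\,dx\le C$ with $\kappa=s_0/12$, and $f\ge a_0/x$ on $(0,r_0)$, where $r_0\le1$. Assume $D<\infty$, and set

$$\bar\psi(x)=\frac2{x^2}\int_0^x\psi,\qquad\beta=\bar\psi(r_0),\qquad\mathcal H(\ell)=\int_0^\ell\sqrt x\,(1+f)(1+f_\beta)\,k\,dx .$$

On $(0,r_0)$ we have $\psi\le x/a_0$. By the mass bound, $f\le C$ on at least half of $(r_0/2,r_0)$. So $c\le\beta\le C$. By (6.1) and (6.2), it suffices to prove $\mathcal H(\infty)\le CD$.

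*Step 1: small energies.* For $x<r_0$ let

$$d(x)=\psi(x)-x\bar\psi(x)=\frac1x\int_0^x\big(\psi(x)-\psi(y)-\psi(x-y)\big)dy .$$

Then $\bar\psi'=2d/x^2$. On this range $u\ge c$ and $f(y)f(x-y)\ge a_0^2x^{-2}$. Since $j(p,q)\ge\min\{p,q\}\log^2(p/q)$, the Cauchy–Schwarz inequality gives

$$D\ge c\int_0^{r_0}(1+f)\frac{d^2}x\,dx\ge c\,a_0\int_0^{r_0}\frac{d^2}{x^2}\,dx.$$

It follows that $|\bar\psi(x)-\beta|^2\le CD/x$, and therefore

$$k\le j(u,u_\beta)\le(\psi-\beta x)^2\le2d^2+CDx.$$

As $1+f_\beta\le C/x$ on $(0,r_0)$,

$$\mathcal H(r_0)\le C\int_0^{r_0}x^{-1/2}(1+f)(d^2+Dx)\,dx\le CD.$$

*Step 2: large energies.* Let $x\ge r_0$ and $w=u/u_\beta$. Apply Lemma 8.2 with

$$w_0=w(x),\qquad w_1=w(y),\qquad w_2=w(x-y),\qquad Q=\beta x,\qquad M=1+\kappa\sqrt x/8.$$

Multiply by $e^{-\beta x}$ and average over $y\in(x/3,2x/3)$. We obtain

$$\sqrt x\,k(x)\le C\int_0^xj\big(u(y)u(x-y),u(x)\big)dy+Ce^{\kappa\sqrt x/4}\int_{x/3}^{2x/3}k(y)\,(u+u_\beta)(x-y)\,dy .$$

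Multiply by $(1+f)(1+f_\beta)\le C(1+f)$ and integrate over $(\ell,\ell')$, where $\ell\ge r_0$. In the last term use $x\le3(x-y)$ and

$$(1+f(x))\,(u+u_\beta)(x-y)\le(f+u_\beta)(x-y)+2f(x).$$

The result is

$$\mathcal H(\ell')\le\mathcal H(\ell)+CD+\varepsilon(\ell)\,\mathcal H(2\ell'/3),\qquad\varepsilon(\ell)=C\int_{\ell/3}^\infty e^{\kappa\sqrt x/2}(f+u_\beta)\,dx\le Ce^{-c\sqrt\ell}.$$

Fix $L=L(N,E)\ge r_0$ with $\varepsilon(L)\le1/2$. Iterating with $\ell'=3\ell/2$ shows that $\mathcal H$ is finite on $(0,\infty)$ and that $\mathcal H(L)\le CD$. The choice $\ell=L$ then gives $\mathcal H(\ell')\le2\mathcal H(L)+CD$ for all $\ell'>L$. ∎

**Proof of Theorem 1.4.** By Lemma 6.1, $H$ is nonincreasing. By Proposition 6.2, $(1+c)H(\tau+1)\le H(\tau)$ whenever $1\le\tau<\tau_*-1$. Since $H\le S(f_{\beta_E})$, we get $H\le Ce^{-4\lambda_1\tau}$ for some $\lambda_1>0$.

Take $\beta=\beta_E$. By (6.2),

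$$|f-f_\beta|=(1+f)(1+f_\beta)|u-u_\beta|\le(1+f_\beta)\sqrt{2h_\beta(2f+u_\beta)}.$$

So for $\tau\ge1$ and $r\le1$,

$$\int_r^\infty(1+x)|g-g_E|\,dx\le Cr^{-1}e^{-2\lambda_1\tau}.\tag{6.3}$$

It remains to control the mass near the origin. We may assume $\tau\ge2$, and we take $r=e^{-\lambda_1\tau}$. By (2.3) and (2.4), there is $\tau'\in[\tau-r^{1/3},\tau]$ with $\mathcal N_r(\tau')\le Cr^{1/3}$. The monotonicity of $m$ and (6.3) at time $\tau'$ give

$$M_0(g(\tau))\le M_0(g(\tau'))+Cr^{1/3}\le N_c+Cr^{1/3}.$$

By (6.3) again, $\int(g_E-g(\tau))_+\le C\sqrt r$. Hence

$$\|g-g_E\|_{L^1}=M_0(g)-N_c+2\int(g_E-g)_+\le Cr^{1/3}.$$

Together with (6.3), this proves the theorem with $\lambda=\lambda_1/3$. ∎

## 7. Proof of Theorem 1.5

*The alternative.* If $\tau_*<\infty$, then (2.1) gives $n(t)\le C\int_t^{t+1}n\to0$.

If $\tau_*=\infty$, Theorem 1.4 gives $g(t)\to g_E$ and $n(t)\to N-N_c$, so that $N\ge N_c$. When $N>N_c$, the function $\tau(t)$ grows linearly, and the convergence is exponential in $t$. This proves the first assertion of (i) and the alternative in (ii).

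*The case $N<N_c$.* Theorem 1.4 gives $N_c-N\le Ce^{-\lambda\tau(t)}$ for all $t$, which bounds $\tau_*$. The family $G$ is tight. By (2.2), $\int\varphi\,dG$ is uniformly Lipschitz in $\tau$ for each $\varphi\in C_b^1$. So $G(t)$ has a narrow limit.

By Theorem 1.2, this limit has mass $N$ and energy $E$, and it dominates $a_0x^{-1/2}dx$ near $0$. The Bose–Einstein distribution with this mass and energy has negative chemical potential, and hence a bounded density. The two measures are different.

*Both cases of (ii) occur.* The stationary solution $g_E+(N-N_c)\delta_0$ satisfies (b); see [6, Proposition 2.3].

For (a), take $G(0)=\epsilon\delta_0+g_0^\epsilon$, where $g_0^\epsilon$ has mass $N-\epsilon$ and energy $E$. Choose the densities $g_0^\epsilon$ uniformly bounded and supported in a fixed compact subset of $(0,\infty)$. Solutions exist by [6, Theorem 1.3].

Let $\varphi=\varphi_r^2$ with $r$ small and fixed. Then $\int\varphi\,dG(0)=\epsilon$, and uniformly in small $\epsilon$,

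$$\mathscr Q_3(\varphi,g_0^\epsilon)=-M_{1/2}(g^\epsilon_0)+O(r)\le-2c<0.$$

The measures of mass $N$ and energy at most $E$ form a narrowly compact set. The map $G\mapsto\mathscr Q_3(\varphi,g)$ is continuous on it, because $\Lambda(\varphi)/\sqrt{xy}$ is bounded and continuous and vanishes on the axes, while $\mathcal L_0(\varphi)/\sqrt x$ is continuous and $O(\sqrt x)$. The solutions are equicontinuous in $\tau$. So there is $\tau_1>0$, independent of $\epsilon$, such that

$$0<n\le\int\varphi\,dG\le\epsilon-c\tau\qquad\text{for }\tau<\min\{\tau_1,\tau_*\}.$$

If $\epsilon<c\tau_1$, then $\tau_*\le\epsilon/c$.

*Large condensates persist.* We use the time $\tau$ again. The function $M_0(g)$ is continuous by Theorem 1.3. Let $\bar M$ be its maximum on some interval $[0,\tau]$, attained at $\tau_2$. Let $I=[\tau_1,\tau_2]$ be the largest interval ending at $\tau_2$ on which $M_0(g)\ge\bar M/2$.

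For $r=4E/\bar M$ we have $\mathcal N_r\ge\bar M/4$ on $I$. By (2.3) and (2.4),

$$|I|\,\bar M^3/E\le C\big(\bar M+|I|\sqrt{\bar ME}\big).$$

Suppose $\bar M\ge C_*E^{3/5}$, with $C_*>2$ a large absolute constant. Then $|I|\le CE\bar M^{-2}$, and since $m$ is nondecreasing,

$$\bar M-M_0(g(\tau_1))\le|I|\sqrt{\bar ME}\le C(E/\bar M)^{3/2}\le E^{3/5}<\bar M/2 .$$

This forces $\tau_1=0$. So in all cases $\bar M\le M_0(g(0))+C_*E^{3/5}$, that is, $n\ge n(0)-C_*E^{3/5}$ at all times. If the right side is positive, then $\tau_*=\infty$ and (b) holds. ∎

## 8. Appendix

**Lemma 8.1.** *Let $0<\epsilon\le1$, $X=x+\epsilon$, $\phi=1/X$, $\alpha,\eta\ge0$ and $A=\alpha+\eta>0$. There are absolute constants $C_0,C_1\ge1$ such that:*

(i) *If $b=\alpha\phi+\eta(X^{-1}+X^{-1/3}-2)_+$, then for $X\le1$,*

$$B(b,b)\ge A^2(\eta/A)^{9/16}\epsilon^{7/8}X^{-3/2}-C_0A\eta .$$

(ii) *If $b=\alpha\phi+\eta\varphi_1$ and $\epsilon$ is small enough, then $B(b,b)\ge-C_1A\eta\sqrt x\,\varphi_1$ on $(0,1)$.*

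In Section 4 these bounds are used after rescaling. If $b_r(x)=r^{-1}b(x/r)$, then $B(b_r,b_r)(x)=r^{-1}B(b,b)(x/r)$.

**Proof.** Direct integration and the inequality $\log(1+x/\epsilon)\ge x/X$ give

$$B(\phi,\phi)=\frac{4\epsilon^2\log(1+x/\epsilon)}{x(x+\epsilon)(x+2\epsilon)}\ge\epsilon^2X^{-3}.$$

(i) Write $b=A\phi+\eta(w-k)$, with $w=(X^{-1/3}-1)_+$ and $k=\min\{1,1/X\}$. For $X\le1$, (3.1) and (3.2) give

$$B(\phi,w)\ge2\int_X^1(Y^{-1/3}-1)\frac{dY}Y-3X^{-1/3}=3X^{-1/3}-6-2|\log X|.$$

The kernel $\mathcal K_k$ is at most $2y$ for $y\le x$, at most $2$ for $y>x$, and at most $2/(y-1)$ for $y>2$. So $B(\phi,k)\le C+2|\log X|$.

The function $w-k$ is bounded in $L^2$ uniformly in $\epsilon$, and $|w-k|\le X^{-1/3}$ for $X\le1$. So $|B(w-k,w-k)|\le C$ there. Altogether,

$$B(b,b)\ge A^2\big(\epsilon^2X^{-3}+(\eta/A)X^{-1/3}\big)-C_0A\eta.$$

We conclude with the inequality $p+q\ge p^{7/16}q^{9/16}$.

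(ii) We have $B(\varphi_1,\varphi_1)\ge-4x\varphi_1$. By (3.1) and (3.2),

$$B(\phi,\varphi_1)\ge2\int_x^1\phi\,\varphi_1-2.$$

This is at least $-2$, and it is nonnegative when $x$ and $\epsilon$ are less than some absolute $x_1>0$.

As $\epsilon\to0$, the function $B(\phi,\varphi_1)$ converges uniformly on $[x_1,1]$ to a continuous function. Its value at $x=1$ is

$$\int_0^2\big(1-|1-y|\big)\frac{dy}y-1=2\log2-1>0.$$

So for small $\epsilon$, $B(\phi,\varphi_1)$ is also nonnegative on a fixed neighbourhood of $1$. Hence $B(\phi,\varphi_1)\ge-C\sqrt x\,\varphi_1$ on $(0,1)$, and (ii) follows by bilinearity. ∎

From $\Theta''(w)=1/w$ and $\log w\le w-1$ we have

$$\frac{(w-1)^2}{2\max\{1,w\}}\le\Theta(w)\le(w-1)^2.\tag{8.1}$$

**Lemma 8.2.** *Let $w_0,w_1,w_2,Q\ge0$ and $M\ge1$, and suppose $W=w_1w_2\le e^Q$. With an absolute constant $C$,*

$$\Theta(w_0)\le C\Big(1+\frac QM\Big)j(W,w_0)+Ce^{2M}\big((1+w_2)\Theta(w_1)+(1+w_1)\Theta(w_2)\big).$$

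**Proof.** We have

$$\Theta(W)=w_2\Theta(w_1)+w_1\Theta(w_2)+(w_1-1)(w_2-1).$$

By (8.1), this is at most $2(1+w_2)\Theta(w_1)+2(1+w_1)\Theta(w_2)$. So it suffices to prove

$$\Theta(w_0)\le C(1+Q/M)\,j+Ce^{2M}\Theta(W),\qquad j=j(W,w_0).$$

There are four cases.

* If $W\le2$ and $w_0\le4$, then $\Theta(w_0)\le2(w_0-W)^2+2(W-1)^2\le8j+8\Theta(W)$.
* If $W\le2$ and $w_0>4$, then $\Theta(w_0)\le w_0\log w_0\le4j$.
* If $W>2$ and $w_0\le e^MW$, then $\Theta(w_0)\le1+e^MW(M+\log W)\le Ce^{2M}\Theta(W)$.
* If $W>2$ and $w_0>e^MW$, then $\Theta(w_0)\le(1+Q/M)\,w_0\log(w_0/W)\le2(1+Q/M)\,j$. ∎
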